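\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newenvironment{claimproof}
 {\begin{proof}[Proof (Claim)]\renewcommand{\qedsymbol}{$\lhd$}}
 {\end{proof}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pl}{\parallel}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{\bf The Optimal Envy Probability in Random Assignment Is $5/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every assignment matrix satisfying \emph{stochastic-dominance envy-freeness (SD-EF)} has a decomposition in which each agent envies each other agent with probability at most $5/8$, for any number of agents and any preferences.
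The bound is achieved by the maximum-entropy decomposition, which does not depend on the preferences.
We also show that no choice of decomposition can guarantee a constant smaller than $5/8$.
\end{abstract}

\section{Introduction}

In the random assignment problem of \citet{BM01}, $n$ objects are given to $n$ agents by lottery.
The lottery is usually summarized by its assignment matrix, which lists the probability that each agent gets each object.
The standard fairness requirement, \emph{stochastic-dominance envy-freeness (SD-EF)}, asks that every agent's row of this matrix stochastically dominate every other row.
It is met, for instance, by the \emph{probabilistic serial (PS)} rule.

\citet{KSSY26} pointed out that SD-EF says little about envy after the lottery is drawn: under a badly chosen decomposition of an SD-EF matrix, one agent may envy another with probability $\frac{n-1}{n}$.
They called a decomposition \emph{decomposition envy-free (Dec-EF)} if all pairwise envy probabilities are at most $1/2$.
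They proved that an SD-EF matrix has such a decomposition when there are at most three agents or at most two distinct preferences, and asked whether this is always so.
For general instances, their bounds are $\frac{n-1}{n}$ for SD-EF matrices and $\frac{n-2}{n-1}$ for the output of PS.

\citet{LHL26} conjectured a positive answer.
With computer assistance, they verified it for four agents and for several classes with five or six agents.
They also proved it for matrices with at most two distinct rows, and for instances in which all but two agents share a preference.
For the latter result they used the \emph{maximum-entropy decomposition}, and they showed that this decomposition can violate Dec-EF when $n=4$.

In this paper, we determine the best guarantee that holds for all instances.
It is $5/8$, and the following example shows where this number comes from.

\begin{example}
\label{ex:coin}
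Identify the objects with the points of $[0,1]$, where agent~$1$ prefers smaller points, and toss a fair coin.
On heads, agent~$1$ receives a uniform point of $[\frac14,\frac34]$ and agent~$2$ independently receives a uniform point of $[0,\frac12]$.
On tails, each of these two sets is replaced by its complement.
Both agents' points are uniform on $[0,1]$, yet agent~$1$ envies agent~$2$ with probability $\frac12\cdot\frac78+\frac12\cdot\frac38=\frac58$.
\end{example}

We prove that the maximum-entropy decomposition of an SD-EF matrix never does worse than this example (Theorem~\ref{thm:upper}).
Conversely, we construct SD-EF matrices for which every decomposition is essentially as bad as the example for some pair of agents (Theorem~\ref{thm:lower}).
In particular, the question of \citeauthor{KSSY26} has a negative answer for SD-EF matrices, and the conjecture of \citeauthor{LHL26} is false.

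The upper bound rests on two inequalities for permanents.
One is the Alexandrov--Fenchel inequality, which lets us describe the joint distribution of two agents' objects by unit vectors.
The other is a Ptolemy-type inequality, which forces the squared distances between these vectors to satisfy the triangle inequality.\footnote{It comes from the classical device of switching two matchings along an alternating path; see, e.g., \citet{Kuo04}. The Alexandrov--Fenchel inequality alone yields a Ptolemy inequality only for square roots; see \citet{HHSW25}. Maximum-entropy rounding of fractional matchings was used in fair division by \citet{AS10}.}

\section{Preliminaries}

Let $N$ be a set of $n\ge2$ agents and $M$ a set of $n$ objects, and let $\succ_i$ be the strict preference of agent~$i$ over~$M$.
A \emph{deterministic assignment} is a bijection $\sigma\colon N\to M$; in it, $i$ \emph{envies} $j$ if $\sigma(j)\succ_i\sigma(i)$.
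An \emph{assignment matrix} is a bistochastic matrix $P=(P_{io})_{i\in N,\,o\in M}$.
A \emph{decomposition} of $P$ is a distribution $\D$ over deterministic assignments with $\Pr_{\D}[\sigma(i)=o]=P_{io}$ for all $i$ and $o$.
One always exists by the Birkhoff--von Neumann theorem.
Row $P_i$ \emph{stochastically dominates} row $P_j$ with respect to $\succ_i$ if $\sum_{o'\succeq_i o}P_{io'}\ge\sum_{o'\succeq_i o}P_{jo'}$ for every $o\in M$.
The matrix is \emph{SD-EF} if this holds for all $i,j\in N$.

\begin{definition}
A decomposition is \emph{$\tau$-Dec-EF} if, for all $i,j\in N$, agent~$i$ envies agent~$j$ with probability at most~$\tau$.
Thus Dec-EF is the case $\tau=1/2$.
\end{definition}

The \emph{maximum-entropy decomposition} of $P$ is the unique decomposition that maximizes $-\sum_\sigma\D(\sigma)\ln\D(\sigma)$.
It has the following well-known form.

\begin{proposition}
\label{prop:product}
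Let $\D$ be the maximum-entropy decomposition of $P$.
There is a nonnegative matrix $\Lambda=(\lambda_{io})$ with the same support as $P$ such that $\D(\sigma)=\prod_{i}\lambda_{i\sigma(i)}$ for every $\sigma$.
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of the deterministic assignments that use only positive entries of~$P$.
Each $\sigma\in\Sigma$ has positive probability in some decomposition: subtract a small multiple of its permutation matrix from $P$ and decompose the rest.
Since $-x\ln x$ has infinite slope at~$0$, it follows that $\D$ is positive on~$\Sigma$.
The Lagrange conditions then give numbers $c_{io}$ with $\ln\D(\sigma)=\sum_i c_{i\sigma(i)}$ on $\Sigma$.
Take $\lambda_{io}=\exp(c_{io})$ if $P_{io}>0$, and $\lambda_{io}=0$ otherwise.
\end{proof}

Fix distinct agents $i$ and $j$.
For $x,y\in\R^M$, let $L(x,y)$ be the permanent of the matrix obtained from $\Lambda$ by replacing rows $i$ and $j$ with $x$ and $y$.
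This is a symmetric bilinear form.
If $\mathbf 1_o$ is the unit vector of object~$o$, then $L(\mathbf 1_o,\mathbf 1_o)=0$ and
\begin{equation}
\label{eq:joint}
\Pr\nolimits_{\D}[\sigma(i)=o,\ \sigma(j)=o']=\lambda_{io}\lambda_{jo'}L(\mathbf 1_o,\mathbf 1_{o'}).
\end{equation}

\begin{proposition}
\label{prop:perm}
The form $L$ satisfies
\begin{align}
L(x,y)^2&\ge L(x,x)L(y,y) &&\text{for all } x\in\R^M_{\ge0},\ y\in\R^M,\label{eq:AF}\\
L(a,b)L(c,d)&\le L(a,c)L(b,d)+L(a,d)L(b,c) &&\text{for all } a,b,c,d\in\R^M_{\ge0}.\label{eq:ptolemy}
\end{align}
\end{proposition}

\begin{proof}
Inequality \eqref{eq:AF} is the Alexandrov--Fenchel inequality for permanents \citep{Ego81,vL81}.
It holds whenever $x$ and the $n-2$ fixed rows are positive, and extends to nonnegative rows by continuity.

By multilinearity, it suffices to prove \eqref{eq:ptolemy} for unit vectors, which we identify with objects.
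If two of the four objects coincide, the left side is zero or equals a term on the right.
So let them be distinct.
The left side is the total weight of the pairs $(m_1,m_2)$, where $m_1$ matches $N\setminus\{i,j\}$ to $M\setminus\{a,b\}$, $m_2$ matches $N\setminus\{i,j\}$ to $M\setminus\{c,d\}$, and the weight is the product of the entries of $\Lambda$ on both matchings.
In the symmetric difference of $m_1$ and $m_2$, the component of $a$ is an alternating path that starts with an edge of~$m_2$.
It must end at an object missed by $m_2$, that is, at $c$ or~$d$.
Exchange the two matchings along this path.
The new matchings miss $\{b,c\}$ and $\{a,d\}$ in the first case, and $\{b,d\}$ and $\{a,c\}$ in the second.
The exchange preserves weight and is undone by repeating it, which proves \eqref{eq:ptolemy}.
\end{proof}

\section{Main Results}

We begin with the upper bound, which needs stochastic dominance only for the pair of agents in question.

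\begin{theorem}
\label{thm:upper}
Let $P$ be an assignment matrix such that $P_i$ stochastically dominates $P_j$ with respect to~$\succ_i$.
Under the maximum-entropy decomposition of $P$, agent~$i$ envies agent~$j$ with probability at most $5/8$.
Consequently, every SD-EF assignment matrix has a $5/8$-Dec-EF decomposition.
\end{theorem}

\begin{proof}
We first restate the problem on the circle $\T=\R/\mathbb Z$, which we identify with $[0,1)$.
Integrals without limits are over~$\T$.
List the objects from best to worst according to $\succ_i$, and cut $[0,1)$ into consecutive half-open intervals of lengths $P_{io}$ in this order.
Let $X(s)$ be the object whose interval contains~$s$.
Define $Y(t)$ in the same way from the lengths $P_{jo}$, still in the order $\succ_i$.
By stochastic dominance, $X(s)\succeq_i X(t)\succeq_i Y(t)$ whenever $s\le t$.
Put
\[
x_s=\frac{\lambda_{iX(s)}}{P_{iX(s)}}\mathbf 1_{X(s)},\qquad
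y_t=\frac{\lambda_{jY(t)}}{P_{jY(t)}}\mathbf 1_{Y(t)},\qquad
\mu=\int x_s\,ds,\qquad \nu=\int y_t\,dt,
\]
and $Q(s,t)=L(x_s,y_t)$.
By \eqref{eq:joint}, if $(s,t)$ has density $Q$, then $(X(s),Y(t))$ is distributed as $(\sigma(i),\sigma(j))$.
Moreover, both marginals of $Q$ are uniform:
\begin{equation}
\label{eq:marg}
L(x_s,\nu)=L(\mu,y_t)=L(\mu,\nu)=1 .
\end{equation}
Let $w$ be the $1$-periodic function with $w(v)=\frac12-v$ on $(0,1)$, and let $K=Q-1$.
For distinct $s,t\in[0,1)$, the indicator of $t<s$ equals $\frac12+w(s-t)+s-t$.
Hence the envy probability is at most $\frac12+\beta$, where
\[
\beta=\iint Q(s,t)\,w(s-t)\,ds\,dt=\iint K(s,t)\,w(s-t)\,ds\,dt .
\]
We must show that $\beta\le1/8$.
Let $\rho=L(\mu,\mu)L(\nu,\nu)$, and note that $\rho\le1$ by \eqref{eq:AF}.

\begin{claim}
\label{cl:crude}
$\beta\le\rho/4$.
\end{claim}

\begin{claimproof}
Let $\Delta=Q(s,t)Q(s',t')-Q(s,t')Q(s',t)$.
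By \eqref{eq:ptolemy}, $|\Delta|\le L(x_s,x_{s'})L(y_t,y_{t'})$.
Let $\chi=w(s-t)-w(s'-t)-w(s-t')+w(s'-t')$.
By the formula for the indicator above, $\chi\in\{-1,0,1\}$ almost everywhere.
By \eqref{eq:marg}, the integral of $\chi\Delta$ over $\T^4$ equals $4\beta$.
Hence $4\beta\le\rho$.
\end{claimproof}

We may therefore assume that $\rho>1/2$.
Set
\[
r=\sqrt\rho,\qquad \eta=1-\rho\in[0,\tfrac12),\qquad \delta=\sqrt\eta .
\]
Multiplying all $x_s$ by a positive constant and dividing all $y_t$ by it, we may assume that $L(\mu,\mu)=L(\nu,\nu)=r$.

Our next step is to represent $K$ by unit vectors.
In a Euclidean space with a distinguished unit vector~$e$, write $a^\pl=\ip{a}{e}$ and $a^\perp=a-a^\pl e$.
Call a step function $\varphi$ from $\T$ to this space \emph{admissible} if $|\varphi(s)|=1$ for all $s$, $\int\varphi=-\delta e$, and the function $(s,s')\mapsto|\varphi(s)-\varphi(s')|^2$ satisfies the triangle inequality.

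\begin{claim}
\label{cl:rep}
There are admissible functions $\varphi$ and $\psi$ such that, with $f=(\varphi+\delta e)/r$ and $g=(\psi+\delta e)/r$,
\begin{align}
K(s,t)&=f^\pl(s)g^\pl(t)+r\ip{f^\perp(s)}{g^\perp(t)},\label{eq:K}\\
K(s',t)-K(s,t)&\le\tfrac12|f(s)-f(s')|^2\bigl(\rho+r\delta g^\pl(t)\bigr),\label{eq:lipf}\\
K(s,t')-K(s,t)&\le\tfrac12|g(t)-g(t')|^2\bigl(\rho+r\delta f^\pl(s)\bigr).\label{eq:lipg}
\end{align}
\end{claim}

\begin{claimproof}
By \eqref{eq:AF}, $L$ is negative semidefinite on $\{z: L(\nu,z)=0\}$.
So there is a linear map from $\R^M$ to $\R\times\R^n$ that carries $L$ to the form $z_0z_0'-\ip{z}{z'}$ and sends $\nu$ to $\sqrt r\,(1,0)$.
We identify vectors with their images.
Since $L(\mu,\nu)=1$ and $L(\mu,\mu)=r$, we have $\mu=r^{-1/2}(1,-\delta e)$ for some unit vector~$e$.
Put $b_0=r^{-1}(1,-\delta e)$ and $b_1=r^{-1}(\delta,-e)$.
Then $L(b_0,b_0)=1$, $L(b_1,b_1)=-1$, $L(b_0,b_1)=0$, $\mu=\sqrt r\,b_0$, and $\nu=r^{-1/2}(b_0-\delta b_1)$.

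By \eqref{eq:marg} and $L(x_s,x_s)=L(y_t,y_t)=0$, we can write
\[
x_s=r^{-1/2}\bigl(1,\varphi(s)\bigr),\qquad
y_t=r^{-1/2}\bigl(b_0+\psi^\pl(t)b_1-(0,\psi^\perp(t))\bigr)
\]
with $|\varphi|=|\psi|=1$ and $\int\varphi=\int\psi=-\delta e$.
Thus $x_s-\mu=\sqrt r\,(0,f(s))$ and $y_t-\nu=\sqrt r\,\bigl(g^\pl(t)b_1-(0,g^\perp(t))\bigr)$.
Since $K(s,t)=L(x_s-\mu,y_t-\nu)$, this gives \eqref{eq:K}.
It also gives
\begin{align*}
L(x_s,x_{s'})&=\tfrac r2|f(s)-f(s')|^2, & L(x_s,\mu)&=r+\delta f^\pl(s),\\
L(y_t,y_{t'})&=\tfrac r2|g(t)-g(t')|^2, & L(y_t,\nu)&=r+\delta g^\pl(t).
\end{align*}
Applying \eqref{eq:ptolemy} to $(x_s,x_{s''},x_{s'},\nu)$ yields the triangle inequality for $\varphi$, and applying it to $(x_{s'},y_t,x_s,\nu)$ yields \eqref{eq:lipf}.
The statements about $\psi$ follow in the same way, using $\mu$ instead of~$\nu$.
\end{claimproof}

For a function $F$ on $\T$, write $\|F\|^2=\int|F|^2$ and $F_\pm(s)=\frac12\bigl(F(s)\pm F(s+\frac12)\bigr)$.
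Note that $\int F_+G_-=0$ for all $F$ and~$G$.
If $\varphi$ is admissible, then $|\varphi(s)|=|\varphi(s+\frac12)|=1$ gives
\begin{equation}
\label{eq:orth}
\ip{\varphi_+(s)}{\varphi_-(s)}=0,\qquad |\varphi_+(s)|^2+|\varphi_-(s)|^2=1 .
\end{equation}
The function $f=(\varphi+\delta e)/r$ has mean zero and $\|f\|=1$.
Let $U$ be its antiderivative with mean zero, and let $V=U_-$ and $E=U_+$.
Thus $\varphi_-=rV'$ and $\varphi_+=rE'-\delta e$.
We associate with $\varphi$ the functions
\[
\gamma(v)=\tfrac12\int|f(s+v)-f(s)|^2\,ds,\qquad
R(s)=\varphi_-^\pl(s+\tfrac14)\,V(s)-V^\pl(s)\,\varphi_-(s+\tfrac14),
\]
and the numbers
\[
p=\|V\|^2,\quad p^\perp=\|V^\perp\|^2,\quad q=\|E\|^2,\quad
d=\int_0^{1/4}2v\gamma(v)\,dv,\quad z=\int|\varphi_-|^2|V|^2 .
\]
Observe that $R^\pl=0$.

\begin{claim}
\label{cl:est}
Let $\varphi$ be admissible, and put $\zeta=1-48p$. Then
\begin{enumerate}[(a)]
\item $96q\le\zeta$ and $d\le\frac18-4p-6q$;
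\item $48p^\perp\ge\frac{2\eta}{1+\delta}-\zeta$;
\item $48z\ge0.46-2.5\eta-3.5\zeta$;
\item $48\|R\|^2\le0.35+0.65\eta+(1.2-2.2\eta)\zeta$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Let $a_k=|\hat f(k)|^2$ for $k\in\mathbb Z$, where $\hat f$ denotes the Fourier transform.
Then $a_0=0$, $\sum_k a_k=1$, and
\[
\gamma(v)=\sum_k a_k(1-\cos2\pi kv),\qquad
p=\sum_{k\text{ odd}}\frac{a_k}{(2\pi k)^2},\qquad
q=\sum_{k\ne0\text{ even}}\frac{a_k}{(2\pi k)^2}.
\]

(a) Integrating term by term gives
\[
\int_0^{1/2}\gamma(v)\,dv=\frac12,\quad
p=\frac12\int_0^{1/2}\Bigl(v-\frac14\Bigr)\gamma(v)\,dv,\quad
q=-\int_0^{1/2}\Bigl(v^2-\frac v2+\frac1{24}\Bigr)\gamma(v)\,dv .
\]
By the triangle inequality, $h(u,v):=\gamma(u)+\gamma(v-u)-\gamma(v)\ge0$.
Hence
\begin{align*}
\tfrac1{16}-3p-6q
&=\int_0^{1/2}\bigl(\tfrac34-\tfrac92v+6v^2\bigr)\gamma(v)\,dv
=\int_0^{1/2}\!\!\int_0^v3(\tfrac12-v)h(u,v)\,du\,dv\ \ge0,\\
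\tfrac18-4p-6q-d
&=\int_0^{1/2}(1-5v+6v^2)\gamma(v)\,dv-\int_0^{1/4}2v\gamma(v)\,dv\\
&=\int_{1/4}^{1/2}\!\int_{1/4}^v4(\tfrac12-v)h(u,v)\,du\,dv
+\int_0^{1/4}\!\!\int_0^v2(1-v)h(u,v)\,du\,dv\ \ge0 .
\end{align*}
To check the last equality, note that the first double integral gives $\gamma(v)$ the weight $1-5v+6v^2$ on $[\frac14,\frac12]$ and the weight $2(\frac14-v)^2$ on $[0,\frac14]$.
The second gives it the weight $\frac78-6v+4v^2$ on $[0,\frac14]$.
In particular, $\zeta\ge0$.

(b) The function $H=rV^\pl$ is $1$-Lipschitz, and
$H(s)=\frac12\int_{s-1/2}^s(\varphi^\pl+\delta)\ge-\frac{1-\delta}4$.
Since $H(s+\frac12)=-H(s)$, we have $|H|\le\frac{1-\delta}4$, and $H$ vanishes at two antipodal points.
Therefore
\[
\|H\|^2\le4\int_0^{1/4}\min\Bigl\{v,\frac{1-\delta}4\Bigr\}^2dv=\frac{(1-\delta)^2(1+2\delta)}{48}.
\]
Dividing by $r^2=1-\delta^2$ gives $48(p-p^\perp)\le1-\frac{2\eta}{1+\delta}$.

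(c) We have $V(s)=\frac14\bigl(\int_{s-1/2}^sf-\int_s^{s+1/2}f\bigr)$, so $|V|\le\frac14\|f\|=\frac14$.
Also, $\|\varphi_-\|^2=\rho\|V'\|^2\ge4\pi^2\rho p$.
Hence
\[
z=p-\int(1-|\varphi_-|^2)|V|^2\ge p-\tfrac1{16}(1-4\pi^2\rho p).
\]
That is, $48z\ge-2-\zeta+\frac{\pi^2}4(1-\eta)(1-\zeta)$.
Now use $(1-\eta)(1-\zeta)\ge1-\eta-\zeta$ and $2.46<\pi^2/4<2.5$.

(d) Let $J=-\int\ip{V(s)}{V'(s+\frac14)}\,ds$.
Lagrange's identity and $|\varphi_-|\le1$ give $|R(s)|^2\le|V(s)|^2-\ip{V(s)}{\varphi_-(s+\frac14)}^2$.
By the Cauchy--Schwarz inequality, $\|R\|^2\le p-\rho J^2$.
For odd $k$ we have $\frac{\sin(\pi k/2)}k\ge\frac3{2k^2}-\frac12$, with equality for $|k|\in\{1,3\}$.
Therefore
\[
J=\sum_{k\text{ odd}}a_k\frac{\sin(\pi k/2)}{2\pi k}\ge3\pi p-\frac1{4\pi}\ge\frac7{60}-\frac{\pi}{16}\zeta .
\]
Using $J^2\ge\frac7{30}J-(\frac7{60})^2$, we get $48J^2\ge0.65-2.2\zeta$.
Thus $48\|R\|^2\le1-\zeta-(1-\eta)(0.65-2.2\zeta)$, which is (d).
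\end{claimproof}

For parameters $\theta\in[0,1]$ and $\alpha\ge\frac4{2-\theta}$, to be chosen later, define
\[
\Gamma(\varphi)=4p-2\eta p^\perp+\rho d+\alpha q+\eta\,C(\varphi),\qquad
C(\varphi)=2p-\theta z+\frac{16q}{2-\theta}+\frac{4\|R\|^2}{\alpha}.
\]

\begin{claim}
\label{cl:main}
Let $\varphi,\psi$ be as in Claim~\ref{cl:rep}, and let $\psi^*(s)=\psi(-s)$.
Then $\beta\le\frac12\bigl(\Gamma(\varphi)+\Gamma(\psi^*)\bigr)$.
\end{claim}

\begin{claimproof}
Quantities with subscript $g$ refer to $\psi$, and those without a subscript refer to~$\varphi$.
Write $w=w_1+w_2$, where $w_1$ and $w_2$ are the $1$-periodic functions given for $0<|v|\le\frac12$ by
\[
w_1(v+\tfrac14)=\tfrac14-|v|,\qquad w_2(v)=\operatorname{sign}(v)\max\{\tfrac12-2|v|,\,0\}.
\]
Let $\beta=\beta_1+\beta_2$ be the corresponding splitting.
Put $B(s)=V^\pl(s+\frac14)$ and $\xi=V_g^\pl-B$.

The $k$-th Fourier coefficient of $\frac14-|v|$ is $4/(2\pi k)^2$ for odd $k$ and $0$ for even~$k$.
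By \eqref{eq:K} and Parseval's identity,
\begin{align}
\beta_1&=4\int B\,V_g^\pl+4r\int\ip{V^\perp(s+\tfrac14)}{V_g^\perp(s)}\,ds\notag\\
&\le2(p+p_g)-\eta(p^\perp+p_g^\perp)-2\|\xi\|^2,\label{eq:beta1}
\end{align}
where we used $2r\le2-\eta$.

For $\beta_2$, the definition of $w_2$ and \eqref{eq:lipf} give
\begin{align*}
\beta_2&=2\int\!\!\int_0^{1/4}\!\!\int_s^{s+v}\bigl(K(s+v,t)-K(s,t)\bigr)\,dt\,dv\,ds\\
&\le\int\!\!\int_0^{1/4}|f(s+v)-f(s)|^2\Bigl(\rho v+r\delta\bigl(U_g^\pl(s+v)-U_g^\pl(s)\bigr)\Bigr)\,dv\,ds\\
&=\rho d+r\delta\int U_g^\pl(s)\int_0^{1/4}\bigl(|f(s-v)-f(s)|^2-|f(s+v)-f(s)|^2\bigr)\,dv\,ds .
\end{align*}
As $|\varphi|=1$, the inner integrand equals $\frac2r\ip{\varphi(s)}{f(s+v)-f(s-v)}$.
Moreover,
\[
\int_0^{1/4}\bigl(f(s+v)-f(s-v)\bigr)\,dv=U(s+\tfrac14)+U(s-\tfrac14)-2U(s)=S(s)-2V(s),
\]
where $S(s)=2E(s+\frac14)-2E(s)$.
Note that $S=S_+$ and $\|S\|^2\le16q$.
Since $U_g^\pl=B+E_g^\pl+\xi$, we obtain
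\begin{equation}
\label{eq:beta2}
\beta_2\le\rho d+2\delta I_1+2\delta I_2,\qquad
I_1=\int B\ip{\varphi}{S-2V},\quad I_2=\int(E_g^\pl+\xi)\ip{\varphi}{S-2V}.
\end{equation}

Consider $I_1$.
As $B=B_-$, only $\ip{\varphi_+}{-2V}+\ip{\varphi_-}{S}$ contributes, so
\[
I_1=2\delta\int BV^\pl-2r\int B\ip{E'}{V}+2r\int B(s)\ip{V'(s)}{E(s+\tfrac14)-E(s)}\,ds .
\]
The first integral vanishes, because the substitution $s\mapsto s+\frac14$ changes its sign.
Integrating the second by parts, and then substituting $s\mapsto s+\frac14$ in the last remaining integral, we find
\[
I_1=2r\int B'\ip{E}{V}+2r\int B(s)\ip{V'(s)}{E(s+\tfrac14)}\,ds=2\int\ip{E}{R}.
\]
Since $R^\pl=0$, it follows that
\begin{equation}
\label{eq:I1}
2\delta I_1\le4\delta\|E^\perp\|\,\|R\|\le\alpha\|E^\perp\|^2+\frac{4\eta}\alpha\|R\|^2 .
\end{equation}

Now consider $I_2$.
Write $A=E_g^\pl$ and $c=|\varphi_-|^2\in[0,1]$.
Since $A=A_+$ and $\xi=\xi_-$,
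\[
I_2=\int\Bigl(\ip{A\varphi_-+\xi\varphi_+}{-2V}+\ip{A\varphi_++\xi\varphi_-}{S}\Bigr).
\]
By \eqref{eq:orth} and the AM--GM inequality, $2\delta$ times the integrand is at most
\[
\eta(2-\theta c)|V|^2+\frac{4\bigl(cA^2+(1-c)\xi^2\bigr)}{2-\theta c}
+\frac{\eta|S|^2}{2-\theta}+(2-\theta)\bigl((1-c)A^2+c\xi^2\bigr).
\]
The coefficient of $A^2$ is at most $\frac4{2-\theta}\le\alpha$.
The coefficient of $\xi^2$ is at most $2$, because $(2-\theta c)\bigl(2-(2-\theta)c\bigr)=4(1-c)+\theta(2-\theta)c^2\ge4(1-c)$.
Hence
\begin{equation}
\label{eq:I2}
2\delta I_2\le\eta\Bigl(2p-\theta z+\frac{16q}{2-\theta}\Bigr)+\alpha\|E_g^\pl\|^2+2\|\xi\|^2 .
\end{equation}

When we combine \eqref{eq:beta1}--\eqref{eq:I2}, the terms $\|\xi\|^2$ cancel, leaving
\begin{equation}
\label{eq:oneside}
\beta\le2(p+p_g)-\eta(p^\perp+p_g^\perp)+\rho d+\alpha\bigl(\|E^\perp\|^2+\|E_g^\pl\|^2\bigr)+\eta\,C(\varphi).
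\end{equation}
Finally, replace $K(s,t)$ by $K(-t,-s)$, and $(\varphi,\psi)$ by $(\psi^*,\varphi^*)$, where $\varphi^*(s)=\varphi(-s)$.
This preserves $\beta$, admissibility, and \eqref{eq:K}, and it exchanges \eqref{eq:lipf} with \eqref{eq:lipg}.
So \eqref{eq:oneside} also holds for the new pair.
Reflecting a function does not change its values of $p$, $p^\perp$, $\|E^\pl\|$, and $\|E^\perp\|$.
Averaging the two inequalities therefore proves the claim.
\end{claimproof}

\begin{claim}
\label{cl:num}
There are $\theta\in[0,1]$ and $\alpha\ge\frac4{2-\theta}$, depending only on $\eta$, such that $\Gamma(\varphi)\le1/8$ for every admissible~$\varphi$.
\end{claim}

\begin{claimproof}
Substituting the bound on $d$ from Claim~\ref{cl:est}(a) gives
\[
\Gamma(\varphi)-\frac18\le q\Bigl(\alpha-6+6\eta+\frac{16\eta}{2-\theta}\Bigr)
+\eta\Bigl(-\frac\zeta8-2p^\perp-\theta z+\frac{4\|R\|^2}\alpha\Bigr).
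\]
By parts (b)--(d), the last parenthesis is at most $(\kappa_0-\kappa_1\zeta)/48$, where
\[
\kappa_0=\frac{1.4+2.6\eta}\alpha-\theta(0.46-2.5\eta)-\frac{4\eta}{1+\delta},\qquad
\kappa_1=4-3.5\theta-\frac{4.8-8.8\eta}\alpha .
\]
Since $\zeta\ge96q$, it suffices to arrange that
\begin{equation}
\label{eq:conds}
\kappa_1\ge0,\qquad
\alpha+6\eta+\frac{16\eta}{2-\theta}-2\eta\kappa_1\le6,\qquad
\kappa_0\le0 .
\end{equation}
\begin{itemize}
\item If $0\le\eta\le\frac18$, take $\theta=\frac23$ and $\alpha=6-18\eta\ge3.75$.
Then $\kappa_1\ge\frac53-1.28>0$, and the middle condition reads $6-2\eta\kappa_1\le6$.
As $\delta<0.354$, the last condition follows from
\[
\frac{1.4+2.6\eta}{6-18\eta}\le0.306+1.28\eta .
\]
The left side is convex, so it is enough to check the endpoints, where the inequality reads $\frac7{30}\le0.306$ and $0.46\le0.466$.

\item If $\frac18\le\eta\le\frac12$, take $\theta=0$ and $\alpha=5.6-6\eta\ge2.6$.
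Then $\kappa_1\ge4-\frac{4.8}{2.6}>0$.
The middle condition is equivalent to $17.6\eta^2-12\eta+2.24\ge0$, and this quadratic has negative discriminant.
As $\delta\le\sqrt2(\eta+\frac18)$, the last condition follows from
\[
(1.4+2.6\eta)\bigl(1+\sqrt2(\eta+\tfrac18)\bigr)\le4\eta(5.6-6\eta).
\]
The left side is convex and the right side is concave.
At the two endpoints, the left side is below $2.34$ and $5.09$, while the right side equals $2.425$ and $5.2$, respectively.
\end{itemize}
In both cases $\alpha\ge\frac4{2-\theta}$ and \eqref{eq:conds} holds.
\end{claimproof}

Since $\varphi$ and $\psi^*$ are admissible, Claims~\ref{cl:main} and~\ref{cl:num} give $\beta\le1/8$.
This proves Theorem~\ref{thm:upper}.
\end{proof}

Next, we show that no decomposition can do better in the worst case.
The matrix below forces many agents to share the coin of Example~\ref{ex:coin}.
Random preferences then prevent a decomposition from gaining anything by correlating these agents further.

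\begin{theorem}
\label{thm:lower}
Let $k\ge2$ be even and let $m\ge3$.
There are an instance with $n=2km$ agents and an SD-EF assignment matrix $P$ such that, under every decomposition of $P$, some agent envies some other agent with probability at least
\[
\frac58-\frac1{4k}-\sqrt{\frac{\ln(2k)}{2(m-2)}} .
\]
\end{theorem}

\begin{proof}
Partition the objects into sets $A_i,B_i$ of size $k$, for $i\in\mathbb Z_m$.
For each $i$, there is a \emph{main} agent~$i$ with support $A_i\cup B_i$, and there are $2k-1$ \emph{auxiliary} agents with support $A_i\cup B_{i+1}$.
In $P$, every agent receives each object of her support with probability $\frac1{2k}$.
Each object lies in the supports of $2k$ agents, so $P$ is bistochastic.

An auxiliary agent ranks her support above all other objects.
Main agent~$i$ gives objects \emph{levels} in $\{1,\dots,2k\}$ as follows.
\begin{itemize}
\item A fixed bijection maps $A_i$ to the levels $\frac k2+1,\dots,\frac{3k}2$, and $B_i$ to the other $k$ levels.
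\item For each $j\notin\{i,i-1\}$, uniformly random bijections map $A_j$ to the levels $1,\dots,k$, and $B_j$ to the levels $k+1,\dots,2k$.
These choices are independent over all such ordered pairs $(i,j)$.
\item The objects of $A_{i-1}\cup B_{i-1}$ have no level and are ranked last.
\end{itemize}
She prefers smaller levels.
Within a level, she ranks the object from her own support first and the others arbitrarily.

\begin{claim}
For every outcome of the random choices, $P$ is SD-EF.
\end{claim}

\begin{claimproof}
The condition is clear for auxiliary agents.
Consider main agent~$i$ and a level~$t$.
Her support contains exactly $t$ objects of level at most~$t$, and she ranks the last of them first within level~$t$.
So it suffices to show that no other support contains more than $t$ objects of level at most~$t$.
Each $A_j$ contains at most $\min\{t,k\}$ such objects, and each $B_j$ with $j\ne i$ contains at most $\max\{t-k,0\}$.
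This covers every other support except $A_{i-1}\cup B_i$, which has at most one object on each level.
\end{claimproof}

Consider a deterministic assignment that uses only positive entries of~$P$.
Exactly one object of $A_i\cup B_{i+1}$ goes to a main agent.
So main agent~$i$ receives an object of $A_i$ if and only if main agent $i+1$ receives an object of $A_{i+1}$.
Hence either every main agent~$i$ is served from $A_i$, or every main agent~$i$ is served from~$B_i$.
This leaves $2k^m$ possible assignments of objects to the main agents.

Fix one of them, and let $t_i$ be the level that main agent~$i$ gives to her object.
For the $m(m-2)$ ordered pairs $(i,j)$ with $j\notin\{i,i-1\}$, the events that $i$ envies $j$ are independent over the random preferences.
The event for $(i,j)$ has probability $a(t_i)$, where
\[
a(t)=\begin{cases}
\min\{t-1,\,k\}/k & \text{if } \frac k2<t\le\frac{3k}2,\\
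\max\{t-1-k,\,0\}/k & \text{otherwise.}
\end{cases}
\]
Let $\varepsilon=\sqrt{\ln(2k)/(2(m-2))}$.
By Hoeffding's inequality, the fraction of these pairs in which $i$ envies $j$ is below $\frac1m\sum_ia(t_i)-\varepsilon$ with probability at most $\exp(-2\varepsilon^2m(m-2))=(2k)^{-m}$.
Since $2k^m<(2k)^m$, we can fix preferences for which this happens in none of the $2k^m$ assignments.

Under any decomposition of $P$, each $t_i$ is uniform on $\{1,\dots,2k\}$.
The average envy probability over the pairs above is therefore at least
\[
\frac1{2k}\sum_{t=1}^{2k}a(t)-\varepsilon
=\frac1{2k}\Bigl(\frac{3k-2}8+\frac k2+\frac{3k-2}8\Bigr)-\varepsilon
=\frac58-\frac1{4k}-\varepsilon ,
\]
and some pair attains at least the average.
\end{proof}

For $k=4$ and $m=269$, the bound in Theorem~\ref{thm:lower} exceeds $1/2$, so some SD-EF matrix with $2152$ agents has no Dec-EF decomposition.
For $m=k^2+2$, the bound is $\frac58-O(n^{-1/3}\sqrt{\log n})$.
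Together with Theorem~\ref{thm:upper}, this determines the optimal constant.

\begin{corollary}
Every SD-EF assignment matrix of every instance has a $\tau$-Dec-EF decomposition if and only if $\tau\ge5/8$.
\end{corollary}

The output of PS is SD-EF \citep{BM01}, so we also improve the bound $\frac{n-2}{n-1}$ of \citet{KSSY26} for all $n\ge4$.

\begin{corollary}
\label{cor:PS}
For every instance, the maximum-entropy decomposition of the matrix output by PS is $5/8$-Dec-EF.
\end{corollary}

Theorem~\ref{thm:lower} does not show that Corollary~\ref{cor:PS} is tight, and we do not settle whether the output of PS always has a Dec-EF decomposition.

\section{Relations to Other Notions}

We close with three remarks on the scope of Theorem~\ref{thm:upper}.

First, PS is SD-efficient and weakly SD-strategyproof, and every decomposition of an SD-efficient matrix is ex-post efficient \citep{BM01}.
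By Corollary~\ref{cor:PS}, a single rule satisfies these three properties together with SD-EF and $5/8$-Dec-EF.

Second, SD-EF cannot be relaxed to weak SD-EF, which only forbids an agent's row from being stochastically dominated by a row different from it.
\citet[Example~2]{KSSY26} give a weak SD-EF matrix whose only decomposition has an envy probability of $0.9$.

Third, the proof of Theorem~\ref{thm:upper} uses the preferences only through the relation $X(s)\succeq_iY(t)$ for $s\le t$.
It therefore remains valid when preferences have ties.
As it assumes nothing about the other agents, it also applies when there are more objects than agents, after adding dummy agents who take the unassigned probability.

\end{document}
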